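\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=15cm,height=21cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cunit}{\widehat{\mathbf{1}}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\MZ}{\mathbf{M}\mathbb{Z}}
\newcommand{\cMZ}{\widehat{\mathbf{M}\mathbb{Z}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KMil}{\mathbf{K}^{\mathsf{M}}}
\newcommand{\kmil}{\mathbf{k}^{\mathsf{M}}}
\newcommand{\KMW}{\mathbf{K}^{\mathsf{MW}}}
\newcommand{\fundid}{\mathbf{I}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\T}{\mathsf{S}}
\newcommand{\Y}{\mathsf{Y}}
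\newcommand{\W}{\mathsf{W}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\ko}{\mathbf{ko}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\title{{\bf The Hurewicz image of \\ the motivic sphere spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the image of every line of the motivic sphere spectrum in integral motivic cohomology, for fields of odd characteristic, for fields containing $\sqrt{-1}$ or $\sqrt{-2}$, and for extensions of real closed fields. In the first two cases every class is in the image. In the last case the image is given by the Radon--Hurwitz numbers. Away from $6$ and the characteristic, motivic cohomology is a natural direct summand of the motivic stable stems.
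\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $F$ be a field of exponential characteristic $c\neq 2$. The unit map from the motivic sphere spectrum $\unit$ to the motivic Eilenberg--MacLane spectrum $\MZ$ induces the Hurewicz map
\begin{equation}\label{eq:hurewicz}
\pi_{n-w,-w}\unit_F\longrightarrow H^{w-n,w}(F).
\end{equation}
As $w$ varies, its source runs through the $n$-line of $\unit$. The target is the contribution of the zero slice of $\unit$, so a calculation of the $n$-line in terms of motivic cohomology has to begin with the image of \eqref{eq:hurewicz}.

On the $0$-line the Hurewicz map is the projection from Milnor--Witt $K$-theory to Milnor $K$-theory, by Morel's theorem \cite{morel}. R\"ondigs, Spitzweck and {\O}stv{\ae}r calculated the $1$- and $2$-lines with $c$ inverted \cite{rso1}, \cite{rso2}. They show that \eqref{eq:hurewicz} is surjective for $n=1$ and $n=3$, and that its image for $n=2$ is the kernel of $\mathsf{Sq}^2$. The argument for $n=3$ examines each possible target of a slice differential, and so it relies on detailed knowledge of the $2$-line.

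In this paper we treat all lines at once, without knowing the targets of the differentials. Following the terminology of \cite{hs}, call $F$ \emph{non-exceptional} if it has odd characteristic or contains an imaginary subfield of $\QQ(\mu_{2^\infty})$. For instance, $F$ is non-exceptional if it contains $\sqrt{-1}$ or $\sqrt{-2}$.

\begin{theorem}\label{thm:surjective}
If $F$ is non-exceptional, the Hurewicz map \eqref{eq:hurewicz} is surjective for all integers $n$ and $w$. For an arbitrary field of characteristic not two, its cokernel is annihilated by $2$.
\end{theorem}

No completion is taken and no prime is inverted. Over a non-exceptional field, therefore, no slice differential leaves the zero slice, and there are short exact sequences
\[
0\to \pi_{n-w,-w}\f_1\unit\to \pi_{n-w,-w}\unit\to H^{w-n,w}(F)\to 0 .
\]

The cokernel for $n=2$ turns out to be the first case of a general pattern. For $n\geq1$ write $n=2^{4a+b}m$ with $m$ odd and $0\leq b\leq 3$, and let
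\[
r(n)=8a+2^b
\]
be the Radon--Hurwitz number. By Adams' theorem \cite{adams}, the maximal number of independent vector fields on $S^{n-1}$ is $r(n)-1$. Let $\rho\in h^{1,1}$ be the class of $-1$, and let $\bar x$ be the mod-$2$ reduction of an integral class $x$.

\begin{theorem}\label{thm:real}
Suppose $F$ contains a real closed field and $n\geq 1$. A class $x\in H^{w-n,w}(F)$ lies in the image of the Hurewicz map if and only if
\[
\rho^{\,r(n)}\,\bar x=0 .
\]
\end{theorem}

For $n=2$ this is the condition of \cite{rso2}, since $\mathsf{Sq}^2(\tau^2y)=\tau\rho^2y$ for $y\in\kmil(F)$. As an example, let $n$ be even and let $x\in H^{1,n+1}(F)$ be the integral Bockstein of $\tau^{n+1}$. Then $\bar x=\rho\tau^n$. For $F$ as in Theorem~\ref{thm:real}, this class lifts to the sphere exactly when $-1$ is a sum of $2^{r(n)}$ squares in $F$.

At primes larger than $3$ the lifts can be chosen naturally. The same construction then applies with coefficients in the topological stable stems $\pi_s^{\Top}$.

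\begin{theorem}\label{thm:split}
Let $F$ be a field of characteristic not two and $n\geq2$. After inverting $6c$, there are injective homomorphisms
\[
\bigoplus_{s=0}^{n-2}H^{w-n+s,w}(F;\pi_s^{\Top})\longrightarrow\pi_{n-w,-w}\unit_F
\]
which are natural in $F$ and linear over Milnor--Witt $K$-theory. The component for $s=0$ is a section of the Hurewicz map. If $F$ is finitely generated and not formally real, then the homomorphism is bijective for $w\geq\cd(F)+3$.
\end{theorem}

These results fall short of a calculation of the higher lines. We do not determine the $2$- and $3$-primary parts of the kernel of \eqref{eq:hurewicz}, nor the rest of the kernel in small weights. For fields such as $\QQ(t)$, which are exceptional and contain no real closed field, we show only that the cokernel is annihilated by $2$.

The closest earlier work on all lines is that of Bachmann, Burklund and Xu \cite{bbx}. They determine the $(\ell,\eta)$-completed stable stems of a large class of fields, with a tensor product formula for fields containing all $\ell$-power roots of unity. For the latter fields the completed Hurewicz map is surjective. We use their formula in the proof of Theorem~\ref{thm:split}, but not for Theorems~\ref{thm:surjective} and~\ref{thm:real}. At the characteristic we rely on the recent calculation of Bachmann and Hopkins \cite{bh-char}.

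Our method is descent along the cyclotomic tower. At the top of the tower, completed motivic cohomology is generated by symbols and a Bott element $\tau$, and these lift to the sphere. The sphere does not satisfy descent along the tower. However, over a finite field or a suitable number field the defect vanishes in weights $w\geq 2$. This gives maps of motivic spectra
\[
\lambda_n\colon\Sigma^{0,-n}\T_n\to\cunit ,
\]
where $\T_n$ is built from the tower and the $n$th power of the cyclotomic character. After base change to any extension field, $\lambda_n$ reduces the lifting problem on the $n$-line to one on the $0$-line, which Morel's theorem solves.

Twisting along the cyclotomic tower is an old idea in algebraic $K$-theory, see Soul\'e \cite{soule} and Kahn \cite{kahn}. Bott elements for the sphere appear in \cite{beo}. Theorem~\ref{thm:real} rests on the $\tau$-self maps of Behrens and Shah \cite{bs}, which are a motivic form of James periodicity, and on the $K$-theory argument of \cite{adams}.

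\medskip
We use the following notation.
\medskip

\begin{tabular}{l|l}
$\pi_n\E(F)_w$ & the group $\pi_{n-w,-w}\E_F$ \\
$\pi_n\E(F)$ & the $n$-line $\bigoplus_w\pi_n\E(F)_w$ \\
$\M A$, $\mathbb{S}A$ & Eilenberg--MacLane and Moore spectra of a group $A$\\
$H^{*,*}$, $h^{*,*}$ & integral and mod-$2$ motivic cohomology\\
$\f_q$, $\s_q$ & effective covers and slices\\
$\N=\f_1\unit$ & the fiber of $\unit\to\MZ$\\
$\KMW$, $\KMil$, $\kmil$ & Milnor--Witt, Milnor, and mod-$2$ Milnor $K$-theory\\
$\fundid^j$ & powers of the fundamental ideal of the Witt ring\\
$\widehat{\E}$ & the $(\ell,\eta)$-completion of $\E$, for a prime $\ell\neq c$
\end{tabular}

\medskip\noindent
Thus $\pi_n\M A(F)_w=H^{w-n,w}(F;A)$, and we call $w$ the weight. The groups $\pi_n\widehat\E(F)$ are formed by first pulling back to $F$ and then completing. All fields have characteristic not two. Uncompleted homotopy groups commute with filtered colimits of fields, which lets us pass to finitely generated extensions.

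\section{Reduction to the completed sphere}\label{sec:reduction}

In this section $c$ is inverted. We first list the known results used throughout.

\begin{enumerate}
\item[(F1)] The slices of the sphere are $\s_q\unit\simeq\bigvee_{p}\Sigma^{2q-p,q}\M\Ext^{p,2q}$, where $\Ext^{p,2q}$ is the Adams--Novikov $E_2$-page. The slice completion of $\unit$ is its $\eta$-completion \cite[Theorems 2.12 and 3.50]{rso1}. The group $\Ext^{p,2q}$ is finite for $q>0$ and zero for $p>q$. Its odd primary part is zero for $2p>q$.

\item[(F2)] For $\ell\neq c$, the mod-$\ell$ motivic cohomology of a field in weight $w$ is its \'etale cohomology with coefficients in $\mu_\ell^{\otimes w}$, truncated to degrees $\leq w$ \cite{voevodsky}.

\item[(F3)] The negative lines of $\unit$ vanish, and $\pi_0\unit(F)_j=\KMW_j(F)$. For $j\geq0$ we have $\KMW_j=\KMil_j\times_{\kmil_j}\fundid^j$ and $\kmil_j=\fundid^j/\fundid^{j+1}$ \cite{morel}, \cite{morel-witt}, \cite{ovv}.

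\item[(F4)] Suppose $\cd_2F(\sqrt{-1})<\infty$ and $\E$ is connective. Then the $2$-completion and the $(2,\eta)$-completion of $\E$ have the same homotopy groups \cite{hko}, \cite[Theorem 5.1]{bh-eta}.

\item[(F5)] For $m\geq1$ the group $\pi_m\unit[\eta^{-1}](F)$ has finite exponent. This follows from the calculation of the $\eta$-periodic stable stems in \cite{bh-eta}.
\end{enumerate}

After inverting $2$, every motivic spectrum splits as $\E^+\vee\E^-$. The Hopf map $\eta$ is zero on $\E^+$ and invertible on $\E^-$. For odd $\ell$, therefore, $\widehat\E$ is the $\ell$-completion of $\E^+$.

The use of the Andrews--Miller theorem in the next proof follows \cite{oro}.

\begin{lemma}\label{lem:exponent}
For $m\geq1$ and $w\in\ZZ$, the group $\pi_m\N(F)_w$ has finite exponent.
\end{lemma}

\begin{proof}
By (F1) the spectrum $\N/\eta$ is slice complete, and each of its slices has finite exponent. Its slices vanish for $q\leq0$. For $q\geq2$,
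\[
\s_q(\N/\eta)=\s_q(\unit/\eta)\simeq\bigvee_p\Sigma^{2q-p,q}\M\Ext^{p,2q}(C\eta),
\]
where $C\eta$ is the cone of the topological Hopf map \cite[\S2]{rso1}. The summand indexed by $p$ has no homotopy below the $(q-p)$-line.

For fixed $q-p$ and large $q$, multiplication by $\alpha_1$ is bijective on $\Ext^{p,2q}$ \cite{am}. Hence only finitely many slices contribute to any given line of $\N/\eta$. Each line of $\N/\eta$ therefore has finite exponent and vanishes in weights $w\ll0$.

It follows that $\eta\colon\pi_m\N(F)_{w+1}\to\pi_m\N(F)_w$ has a kernel of finite exponent for all $w$ and is bijective for $w\ll0$. Since $\eta$ is zero on $\MZ$, we have $\N[\eta^{-1}]\simeq\unit[\eta^{-1}]$. By (F5) the claim holds for $w\ll0$, and it follows for all $w$ by induction.
\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose $\cd_2F(\sqrt{-1})<\infty$ and $n\geq2$. A class $x\in\pi_n\MZ(F)_w$ lifts to $\pi_n\unit(F)_w$ if and only if, for every prime $\ell\neq c$, its image in $\pi_n\cMZ(F)_w$ lifts to $\pi_n\cunit(F)_w$.
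\end{lemma}

\begin{proof}
The obstruction to lifting $x$ is $\partial x\in\pi_{n-1}\N(F)_w$. This group has finite exponent by Lemma~\ref{lem:exponent}. So it is the sum of its primary components, and the $\ell$-primary component injects into the homotopy of the $\ell$-completion of $\N$.

For $\ell=2$ we may replace this completion by $\widehat\N$, by (F4). For odd $\ell$, the $\ell$-primary component of $\partial x$ lies in the homotopy of $\N^+$, because $\MZ^-$ is zero. In both cases the component vanishes if and only if its image in $\pi_{n-1}\widehat\N(F)_w$ does.
\end{proof}

\section{The cyclotomic tower}\label{sec:tower}

Fix a prime $\ell$, and let $k$ be a finite field of characteristic different from $\ell$ or a number field. If $\ell=2$ and $k$ is a number field, we require $k$ to be an imaginary subfield of $\QQ(\mu_{2^\infty})$. In this section all spectra and smash products are $(\ell,\eta)$-completed.

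Put $k_m=k(\mu_{\ell^m})$ and $k_\infty=\bigcup_mk_m$. The group $\Gamma=\operatorname{Gal}(k_\infty/k)$ is an open subgroup of $\ZZ_\ell^\times$, and it does not contain $-1$ if $\ell=2$. Hence it is procyclic. Choose a topological generator $\gamma$, and let $\chi\in\ZZ_\ell^\times$ be its image under the cyclotomic character. Recall that
\[
\cd_\ell k_m\leq2\qquad\text{and}\qquad\cd_\ell k_\infty\leq1 .
\]
For a finitely generated extension $F$ of $k$, put $F_\infty=F\otimes_kk_\infty$. This is a finite product of fields of finite $\ell$-cohomological dimension.

Let $f_m\colon\Spec k_m\to\Spec k$ be the structure map, and put $\U=\colim_mf_{m*}\unit$. This is a commutative ring spectrum with an automorphism $\gamma$, and
\[
\pi_j(\U\wedge\E)(F)=\pi_j\widehat\E(F_\infty).
\]
For $n\geq0$ define $\T_n$ by the fiber sequence
\[
\T_n\longrightarrow\U\xrightarrow{\ \chi^n\gamma-1\ }\U .
\]
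There are natural short exact sequences
\begin{equation}\label{eq:ses}
0\to\coker\bigl(\chi^n\gamma-1\mid\pi_{j+1}\widehat\E(F_\infty)\bigr)\to\pi_j(\T_n\wedge\E)(F)\to\ker\bigl(\chi^n\gamma-1\mid\pi_j\widehat\E(F_\infty)\bigr)\to0 .
\end{equation}
The unit of $\U$ lifts canonically to a map $\cunit\to\T_0$. Its cofiber $\C$ measures the failure of descent.

\begin{lemma}\label{lem:defect}
The group $\pi_j(\C\wedge\MZ/\ell)(F)_w$ is zero for $j\neq-1$. For $j=-1$ it embeds in $H^{w+1}_{\et}(F,\mu_\ell^{\otimes w})$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is procyclic with infinite $\ell$-part, $R\Gamma_{\et}(F,\mu_\ell^{\otimes w})$ is the fiber of $\gamma-1$ on $R\Gamma_{\et}(F_\infty,\mu_\ell^{\otimes w})$. By (F2), the sections of $\T_0\wedge\MZ/\ell$ in weight $w$ are the fiber of $\gamma-1$ on the truncation of the latter complex to degrees $\leq w$.

In degrees $i\leq w$ this fiber has cohomology $H^i_{\et}(F,\mu_\ell^{\otimes w})=H^{i,w}(F;\ZZ/\ell)$. In degree $w+1$ its cohomology is the cokernel of $\gamma-1$ on $H^w_{\et}(F_\infty,\mu_\ell^{\otimes w})$, which embeds in $H^{w+1}_{\et}(F,\mu_\ell^{\otimes w})$. There is no higher cohomology. Degree $w+1$ in weight $w$ belongs to the $(-1)$-line.
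\end{proof}

\begin{lemma}\label{lem:orthogonal}
For $n\geq2$, the spectrum of maps from $\Sigma^{0,-n}\U$ to $\C$ in $\SH(k)$ is contractible.
\end{lemma}

\begin{proof}
As $f_m$ is finite \'etale, $f_{m*}$ is also left adjoint to $f_m^*$. So the mapping spectrum is the limit over $m$ of the sections of $\C$ over $k_m$ in weight $n$. We show that these sections vanish.

They are obtained by taking a fiber and a cofiber from the weight $n$ sections of $\cunit$ over $k_m$ and over $k_m\otimes_kk_\infty$. By (F1), both are limits of their completed slice towers. It thus suffices to treat $\C\wedge\s_q\unit$ for $q\geq0$.

By (F1) and $\ell$-completeness, this reduces to the sections of $\C\wedge\MZ/\ell$ over $k_m$ in weight $n+q\geq2$. These vanish by Lemma~\ref{lem:defect}, since $\cd_\ell k_m\leq2$.
\end{proof}

Next we need a Bott element which is an eigenvector for $\gamma$.

\begin{lemma}\label{lem:tau}
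There is a class $\tau\in\pi_1\cunit(k_\infty)_1$ such that $\gamma\tau=\chi\tau$ and the Hurewicz image of $\tau$ generates $\pi_1\cMZ(k_\infty)_1=\ZZ_\ell(1)$.
\end{lemma}

\begin{proof}
The summand $\Sigma^{2q-p,q}\M\Ext^{p,2q}$ of $\s_q\unit$ contributes cohomology of degree $2q-p$ to $\pi_1\widehat\N(k_\infty)_1$. It contributes cohomology of degree $2q-p+1$ to $\pi_0\widehat\N(k_\infty)_1$. Here $2q-p\geq q\geq1$, and $\cd_\ell k_\infty\leq1$. So the second group is zero, and only $\Ext^{1,2}=\ZZ/2$ contributes to the first.

Writing $P=\pi_1\cunit(k_\infty)_1$, we obtain a $\gamma$-equivariant exact sequence
\[
0\to P'\to P\to\ZZ_\ell(1)\to0,\qquad 2P'=0 .
\]
If $\ell$ is odd, then $P'=0$ and we are done.

Let $\ell=2$. Then $-1$ is a sum of two squares in $k$. For finite $k$ this is standard. Otherwise $k$ has no real place and has a single dyadic place, of even local degree, so $k$ splits the quaternion algebra $(-1,-1)$. It follows from (F3) that $2[-1]=0$ in $\KMW_1(k)$.

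Choose $\sigma\in\pi_1(\unit/2)(k)_1$ whose Bockstein is $[-1]$, before completion. Its Hurewicz image has nonzero integral Bockstein, so it generates $h^{0,1}$. The group $\pi_0\cunit(k_\infty)_1=\pi_0\cMZ(k_\infty)_1$ has no $2$-torsion, because $\ZZ_2(1)\to h^{0,1}$ is onto. Hence the restriction of $\sigma$ to $k_\infty$ is the reduction of a class $\tau\in P$.

The class $\tau$ maps to a generator of $\ZZ_2(1)$, and it is $\gamma$-invariant modulo $2P$. Since $\chi$ is odd, $\gamma\tau-\chi\tau$ lies in $P'\cap2P$. This intersection is zero, because $P/P'$ is torsion free and $2P'=0$.
\end{proof}

Let $L$ be an extension field of $k_\infty$, and let $A$ be $\ZZ$ or a finite abelian group. By (F2) there are isomorphisms
\begin{equation}\label{eq:tau}
\tau^n\colon\pi_j\widehat{\M A}(L)\xrightarrow{\ \cong\ }\pi_{j+n}\widehat{\M A}(L),\qquad j,n\geq0 .
\end{equation}
Suppose $\cd_\ell L$ is finite. By (F3) and (F4), the completed Hurewicz map of $L$ is onto on the $0$-line. By \eqref{eq:tau} it is then onto on all lines.

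\begin{proposition}\label{prop:lambda}
For $n\geq2$ there is a map $\lambda_n\colon\Sigma^{0,-n}\T_n\to\cunit$ in $\SH(k)$ with the following properties.
\begin{enumerate}
\item Its composite with $\cunit\to\T_0$ is a map on fibers induced by $\tau^n\colon\Sigma^{0,-n}\U\to\U$.
\item For every finitely generated extension $F$ of $k$, and for $A=\ZZ$ or $A$ finite, it induces an isomorphism
\[
\pi_0(\T_n\wedge\M A)(F)_{w-n}\xrightarrow{\ \cong\ }\pi_n\widehat{\M A}(F)_w .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\gamma$ is a ring map, Lemma~\ref{lem:tau} gives a homotopy
\[
(\gamma-1)\circ\tau^n\simeq\tau^n\circ(\chi^n\gamma-1)
\]
of maps $\Sigma^{0,-n}\U\to\U$. Passing to fibers yields a map $\Sigma^{0,-n}\T_n\to\T_0$. By Lemma~\ref{lem:orthogonal}, every map from $\Sigma^{0,-n}\T_n$ to $\C$ is null. So this map lifts to $\cunit$, and we let $\lambda_n$ be a lift.

By Lemma~\ref{lem:defect} and $\ell$-completeness, $\C\wedge\M A$ has no homotopy groups in positive lines. Hence $\pi_n\widehat{\M A}(F)\cong\pi_n(\T_0\wedge\M A)(F)$.

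Now compare \eqref{eq:ses} for $\pi_0(\T_n\wedge\M A)$ with \eqref{eq:ses} for $\pi_n(\T_0\wedge\M A)$. The maps on the outer terms are induced by the isomorphisms \eqref{eq:tau} for $j=1$ and $j=0$. The five lemma gives the second property.
\end{proof}

\section{Non-exceptional fields}\label{sec:nonexceptional}

We keep the assumptions of Section~\ref{sec:tower} on $k$ and $\ell$ in the following statement.

\begin{proposition}\label{prop:complete}
For every finitely generated extension $F$ of $k$ and every $n\geq2$, the map $\pi_n\cunit(F)\to\pi_n\cMZ(F)$ is surjective.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:lambda} it suffices to show that $\pi_0\T_n(F)\to\pi_0(\T_n\wedge\MZ)(F)$ is onto. Compare the sequences \eqref{eq:ses} for $\E=\unit$ and $\E=\MZ$. The map on cokernels is onto, because $\pi_1\cunit(F_\infty)\to\pi_1\cMZ(F_\infty)$ is.

It remains to lift a class $y\in\pi_0\cMZ(F_\infty)_j$ with $\chi^n\gamma y=y$ to a class in $\pi_0\cunit(F_\infty)_j$ satisfying the same equation. We may assume $j\geq0$. For odd $\ell$ the two groups coincide.

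Let $\ell=2$. Since $-1$ is a square in $F_\infty$, the group $\fundid^j(F_\infty)$ is annihilated by $2$. By (F3) and (F4) there is therefore a $\gamma$-equivariant identification
\[
\pi_0\cunit(F_\infty)_j=\pi_0\cMZ(F_\infty)_j\times_{\kmil_j(F_\infty)}\fundid^j(F_\infty).
\]
The reduction $\bar y\in\kmil_j(F_\infty)$ is $\gamma$-invariant. As $\Gamma\cong\ZZ_2$ has cohomological dimension one, $\bar y$ comes from $H^j_{\et}(F,\ZZ/2)=\kmil_j(F)$. Hence it comes from a form $\varphi\in\fundid^j(F)$.

The restriction of $\varphi$ to $F_\infty$ is $\gamma$-invariant and annihilated by $2$, so it is fixed by $\chi^n\gamma$. The pair $(y,\varphi)$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surjective}]
Let $F$ be non-exceptional. We may assume it is finitely generated. It contains a field $k$ which satisfies the assumptions of Section~\ref{sec:tower} for every prime $\ell\neq c$.

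First invert $c$. For $n\geq2$, surjectivity follows from Proposition~\ref{prop:complete} and Lemma~\ref{lem:reduction}. For $n=1$ it is proved in \cite[Sections 2 and 4]{rso2}, where the map is factored as two surjections through very effective hermitian $K$-theory. For $n=0$ it follows from (F3). For $n<0$ the target is zero.

Now suppose $c=p$ is an odd prime and $n\geq1$, and do not invert $p$. The group $\pi_{n-1}\N(F)_w$ is torsion. For $n\geq2$ this follows from Lemma~\ref{lem:exponent}. For $n=1$, the group with $p$ inverted embeds in the Witt group of $F$, which is torsion. Let $B$ be the $p$-primary component of $\pi_{n-1}\N(F)_w$. We have shown that the obstruction map $\partial$ takes values in $B$.

By Geisser and Levine \cite{gl}, the positive lines of $\MZ/p$ vanish over $F$. Thus the source of $\partial$ is $p$-divisible, and $\pi_n\N^\wedge_p(F)=\pi_n\unit^\wedge_p(F)$.

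By Bachmann and Hopkins \cite{bh-char}, $\pi_{*,*}\unit^\wedge_p(F)$ is the tensor product of the Adams--Novikov $E_2$-page with $\KMW(F)^\wedge_p$. Its $n$-line involves only the groups $\Ext^{i,2q}$ with $q-i=n$. These are finite, and only finitely many of them have $p$-torsion. So $\pi_n\N^\wedge_p(F)$ has finite exponent.

The Tate module of $B$ is a torsion free quotient of $\pi_n\N^\wedge_p(F)_w$, and hence is zero. Therefore $B$ has no nonzero divisible subgroup. The image of $\partial$ is divisible, so $\partial=0$.

Finally, let $F$ be any field of characteristic not two which does not contain $\sqrt{-1}$. For $x\in H^{w-n,w}(F)$, the class $2x$ is the transfer of the restriction of $x$ to $F(\sqrt{-1})$. That restriction lifts to the sphere, and the Hurewicz map commutes with finite \'etale transfers. Hence $2x$ lifts.
\end{proof}

\section{Natural splittings}\label{sec:split}

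Let $\ell\geq5$ be different from $c$, let $k$ be the prime field, and let $F$ be finitely generated. As in Section~\ref{sec:tower}, spectra are completed. The $\ell$-primary part of $\Ext^{p,2q}$ vanishes for $q<(\ell-1)p$. By (F1), $\pi_j\widehat\N$ then vanishes over every field for $j\leq2$. So for $A=\ZZ$ or $A$ finite,
\begin{equation}\label{eq:low}
\pi_j(\U\wedge\mathbb{S}A)(F)\cong\pi_j(\U\wedge\M A)(F)\qquad\text{for } j=0,1 .
\end{equation}
Together with \eqref{eq:ses} and Proposition~\ref{prop:lambda}, this gives natural isomorphisms
\begin{equation}\label{eq:moore}
\pi_0(\T_m\wedge\mathbb{S}A)(F)_{w-m}\cong\pi_m\widehat{\M A}(F)_w,\qquad m\geq2 .
\end{equation}

For each $s\geq0$ choose a map of topological spectra from $\Sigma^s\mathbb{S}\pi_s^{\Top}$ to the sphere which induces the identity on $\pi_s$. Fix $n\geq2$. Smashing these maps with the maps $\lambda_{n-s}$ gives
\[
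\Lambda\colon\Y=\bigvee_{s=0}^{n-2}\Sigma^{s,s-n}\,\T_{n-s}\wedge\mathbb{S}\pi_s^{\Top}\longrightarrow\cunit .
\]
By \eqref{eq:moore},
\begin{equation}\label{eq:Y}
\pi_n\Y(F)_w\cong\pi_n\cMZ(F)_w\oplus\bigoplus_{s=1}^{n-2}H^{w-n+s,w}(F;\pi_s^{\Top}\otimes\ZZ_\ell).
\end{equation}
On the first summand, $\Lambda$ is a section of the completed Hurewicz map. The other summands map to its kernel, since $\Sigma^s\mathbb{S}\pi_s^{\Top}\to\unit\to\MZ$ is null for $s\geq1$.

We now recall the result of \cite[Theorem 1.1]{bbx} in the form we need. Write $A_{t,v}=\pi_{t,v}\cunit(\bar k)$. There is a ring map $A_{*,*}\to\pi_{*,*}\cunit(k_\infty)$ which, for every extension field $L$ of $k_\infty$, induces isomorphisms
\begin{equation}\label{eq:bbx}
\bigoplus_{t\geq0}\bigl(A_{t,t-m}\otimes\KMil_{t-m+w}(L)\bigr)^\wedge_\ell\xrightarrow{\ \cong\ }\pi_m\cunit(L)_w .
\end{equation}
Since $\ell$ is odd, the sum is finite. The groups $A_{t,v}$ are the synthetic stable stems. They are finite for $t>0$, and for $v\leq0$ we have $A_{t,v}=(\pi_t^{\Top}\otimes\ZZ_\ell)\,\tau^{-v}$; compare \cite{levine}.

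\begin{lemma}\label{lem:injective}
The map $\Lambda\colon\pi_n\Y(F)_w\to\pi_n\cunit(F)_w$ is injective. It is bijective if $w\geq\cd_\ell F+3$.
\end{lemma}

\begin{proof}
Put $\Y'=\bigvee_{s=0}^{n-2}\Sigma^{s,s-n}\,\U\wedge\mathbb{S}\pi_s^{\Top}$. Then $\Y$ is the fiber of the endomorphism of $\Y'$ which equals $\chi^{n-s}\gamma-1$ on the $s$th summand. The composite $\Y\to\cunit\to\T_0$ is induced by a map $\Y'\to\U$ which intertwines this endomorphism with $\gamma-1$.

Let $m\in\{n,n+1\}$. By \eqref{eq:low} and \eqref{eq:tau},
\[
\pi_m\Y'(F)_w=\bigoplus_{s=0}^{n-2}\bigl(\pi_s^{\Top}\otimes\KMil_{s-m+w}(F_\infty)\bigr)^\wedge_\ell .
\]
The map to $\pi_m\U(F)=\pi_m\cunit(F_\infty)$ sends $a\otimes y$ to $a\,\tau^{m-s}y$.

For $s\geq1$, let $G^s\subset\pi_m\cunit(F_\infty)$ be the $\KMil(F_\infty)$-submodule generated by the images of the groups $\pi_{t,t-m}\cunit(k_\infty)$ with $t\geq s$. It is $\gamma$-stable. Apply \eqref{eq:bbx} to $k_\infty$ and to the factors of $F_\infty$. This shows that $G^s$ is the sum of the terms of \eqref{eq:bbx} with $t\geq s$.

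Modulo $G^{s+1}$, the classes $a\,\tau^{m-s}$ identify $\pi_s^{\Top}\otimes\ZZ_\ell$ with $A_{s,s-m}$, as one checks by restriction to $\bar k$. Hence $\pi_m\Y'(F)$ maps isomorphically onto $\pi_m\U(F)/G^{n-1}$. We obtain $\gamma$-stable decompositions
\[
\pi_m\U(F)=\pi_m\Y'(F)\oplus G^{n-1},\qquad m=n,\ n+1 .
\]

The maps on the kernels and cokernels in \eqref{eq:ses} are therefore injective. So $\pi_n\Y(F)\to\pi_n\T_0(F)$ is injective, and hence so is $\Lambda$.

In weight $w$, the module $G^{n-1}$ involves only groups $A_{t,t-m}\otimes\KMil_j(F_\infty)$ with $t\geq1$ and $j\geq w-2$. These vanish if $w\geq\cd_\ell F+3$, and then $\pi_n\Y(F)_w\to\pi_n\T_0(F)_w$ is bijective. In such weights, Lemma~\ref{lem:defect} and the slice argument in the proof of Lemma~\ref{lem:orthogonal} show that the sections of $\C$ over $F$ vanish. So $\pi_n\cunit(F)_w=\pi_n\T_0(F)_w$, which proves the second claim.
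\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Invert $6c$, and first let $F$ be finitely generated. Theorem~\ref{thm:surjective} gives an exact sequence
\begin{equation}\label{eq:plus}
0\to\pi_n\N^+(F)\to\pi_n\unit^+(F)\to\pi_n\MZ(F)\to0 .
\end{equation}
By Lemma~\ref{lem:exponent} for $m=n$ and $m=n-1$, in each weight $\pi_n\N^+(F)$ is the direct sum of the groups $\pi_n\widehat\N(F)$ over the primes $\ell\nmid6c$. Only finitely many of these summands are nonzero.

For each such $\ell$, the completed version of \eqref{eq:plus} is exact by Proposition~\ref{prop:complete}, and $\Lambda$ splits it. This gives maps
\[
\pi_n\unit^+(F)\to\pi_n\cunit(F)\to\pi_n\widehat\N(F)
\]
whose sum is a retraction of \eqref{eq:plus}. The associated section is the component for $s=0$.

The components for $s\geq1$ are the sums over $\ell$ of the restrictions of $\Lambda$ to the other summands of \eqref{eq:Y}. They take values in $\pi_n\N^+(F)$.

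All these maps are derived from maps of spectra over the prime field. They are therefore natural and $\KMW$-linear, and they extend to all fields by filtered colimits. Injectivity follows from Lemma~\ref{lem:injective}. If $F$ is not formally real, then $\unit^-$ is zero over $F$, and the same lemma gives bijectivity in the stated range.
\end{proof}

\section{Extensions of real closed fields}\label{sec:real}

In this section $\ell=2$ and $k$ is the field of real algebraic numbers. Let $F$ be a finitely generated extension of $k$, so that (F4) applies to $F$.

Write $\unit/\rho^a$ for the cofiber of $[-1]^a\colon\Sigma^{-a,-a}\unit\to\unit$, and put $\unit/\rho^\infty=\unit$. Then
\[
\pi_{*,*}(\MZ/2\wedge\unit/\rho^a)(k)=\FF_2[\tau,\rho]/(\rho^a),
\]
where $\rho^\infty$ is read as zero. We first solve the lifting problem for these spectra. We then decompose the sphere over $F$ into copies of them.

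Let $\phi(b)$ be the number of integers $j$ with $0<j\leq b$ and $j\equiv0,1,2,4\bmod8$. It is elementary that
\begin{equation}\label{eq:radon}
2^{\phi(b-1)}\text{ divides }n\quad\Longleftrightarrow\quad b\leq r(n).
\end{equation}

\begin{proposition}\label{prop:stunted}
Let $n\geq1$ and $0\leq e<a\leq\infty$. The class $\rho^e\tau^n$ lies in the image of
\[
\pi_{*,*}(\cunit/\rho^a)(k)\longrightarrow\FF_2[\tau,\rho]/(\rho^a)
\]
if and only if $a\leq e+r(n)$.
\end{proposition}

\begin{proof}
By (F1) and (F2), base change from $k$ to $\RR$ is an isomorphism on all the groups involved. We work over $\RR$.

Suppose $b=a-e\leq r(n)$. Behrens and Shah show that $\cunit/\rho^b$ admits a $\tau^{2^{\phi(b-1)}}$-self map \cite[\S7]{bs}. By \eqref{eq:radon}, an iterate of this map sends the unit to a class with Hurewicz image $\tau^n$. The map $\Sigma^{-e,-e}\unit/\rho^b\to\unit/\rho^a$ induced by $[-1]^e$ carries this class to a lift of $\rho^e\tau^n$.

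Conversely, suppose $a>e+r(n)$ and a lift exists. Projecting, we may assume $a=e+r(n)+1$. Apply $C_2$-equivariant Betti realization modulo all powers of $2$; by (F4) the $\eta$-completion can be ignored. Let $\sigma$ be the sign representation.

Realization sends $S^{i,j}$ to $S^{i-j+j\sigma}$, and it sends $[-1]$ to the inclusion $S^0\subset S^\sigma$. Hence it sends $\unit/\rho^a$ to the dual of $S(a\sigma)_+$. It sends $\MZ/2$ to Bredon cohomology with constant coefficients \cite{ho}.

The lift lies in $\pi_{-e,-e-n}$, so it gives a $2$-adic equivariant map
\[
S^{n-(e+n)\sigma}\wedge S(a\sigma)_+\to S^0 .
\]
The source is free. Passing to orbits, we obtain a map
\[
P_{-e-n}^{\,r(n)-n}\longrightarrow(S^{-n})^\wedge_2
\]
from the stunted projective spectrum with one cell in each dimension from $-e-n$ to $r(n)-n$.

The class $\rho$ realizes to the Euler class of $\sigma$, and $\tau$ realizes to its mod-$2$ orientation class. So $\rho^e\tau^n$ realizes to the nonzero mod-$2$ cohomology class of degree $-n$, and the map is nonzero on $H^{-n}(-;\ZZ/2)$. This contradicts Lemma~\ref{lem:adams}.
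\end{proof}

\begin{lemma}\label{lem:cyclic}
The graded $\FF_2[\rho]$-module $\kmil(F)$ is a direct sum of cyclic modules $\FF_2[\rho]/(\rho^{a_\alpha})\cdot g_\alpha$, with $g_\alpha$ homogeneous of some degree $d_\alpha$ and $1\leq a_\alpha\leq\infty$.
\end{lemma}

\begin{proof}
Filter $\kmil(F)/\rho$ by the images of the kernels of $\rho^a$ for $0\leq a\leq\infty$. Choose a homogeneous basis adapted to this increasing filtration. Lift each basis element of exact filtration $a_\alpha$ to an element $g_\alpha$ annihilated by $\rho^{a_\alpha}$. The $g_\alpha$ generate $\kmil(F)$, since it is bounded below.

Suppose $\sum\rho^{e_\alpha}g_\alpha=0$ is a nonempty homogeneous relation with all $e_\alpha<a_\alpha$. Let $e$ be the least exponent. Then $\sum\rho^{e_\alpha-e}g_\alpha$ is annihilated by $\rho^e$. Its class modulo $\rho$ is a nonempty sum of basis elements of filtration greater than $e$. This is a contradiction.
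\end{proof}

\begin{lemma}\label{lem:lift}
Let $a\geq1$ be finite and let $g\in\kmil_d(F)$ satisfy $\rho^ag=0$. Then $g$ lifts to a class $\tilde g\in\pi_0\cunit(F)_d$ with $[-1]^a\tilde g=0$.
\end{lemma}

\begin{proof}
The annihilator of the symbol $\rho^a$ in $\kmil(F)$ is generated in degrees at most one \cite[Theorem 3.3]{ovv}. A Pfister form whose symbol vanishes is hyperbolic. Hence $g$ lifts to a form $\varphi\in\fundid^d(F)$ with $2^a\varphi=0$.

Choose any lift $y\in\KMil_d(F)$ of $g$, and put $\tilde g=(y,\varphi)\in\KMW_d(F)$. Then $[-1]^a\tilde g=(\{-1\}^ay,0)$. Here $\{-1\}^ay=2z$ for some $z\in\KMil_{d+a}(F)$, and $4z=0$.

The field $F'=F(\sqrt{-1})$ contains all roots of unity. By \eqref{eq:tau}, the map $\pi_1\cMZ(F')\to\pi_1(\MZ/2)(F')$ is onto, so $\pi_0\cMZ(F')$ is torsion free. Therefore $z$ restricts to zero in $\pi_0\cMZ(F')$. By transfer, $2z=0$ in $\pi_0\cMZ(F)$, which is the derived $2$-completion of $\KMil(F)$.

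The derived completion of the subgroup $2\KMil(F)$ injects into that of $\KMil(F)$, because the quotient has exponent $2$. So $2z$ already vanishes in the completion of $2\KMil(F)$. Finally, $[-1]^a\tilde g$ is the image of $2z$ under the homomorphism
\[
2\KMil(F)\to\KMW(F),\qquad u\mapsto(u,0).
\]
It therefore vanishes in $\pi_0\cunit(F)$.
\end{proof}

Let $f\colon\Spec F\to\Spec k$ be the structure map. Lemmas~\ref{lem:cyclic} and~\ref{lem:lift} provide a map
\[
\theta\colon\W=\bigvee_\alpha\Sigma^{-d_\alpha,-d_\alpha}\,\unit/\rho^{a_\alpha}\longrightarrow f_*\cunit
\]
in $\SH(k)$ which restricts to a lift of $g_\alpha$ on the bottom cell of each summand.

\begin{proposition}\label{prop:wedge}
The map $\theta$ induces isomorphisms
\[
\pi_{*,*}(\MZ/2\wedge\W)(k)\cong\pi_{*,*}(\MZ/2)(F)\qquad\text{and}\qquad\pi_{*,*}\widehat\W(k)\cong\pi_{*,*}\cunit(F).
\]
\end{proposition}

\begin{proof}
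The functor $f_*$ preserves limits and colimits. Hence it commutes with completion, and with smashing by the cellular spectrum $\MZ/2$ \cite{hoyois}. By (F2) we have $\pi_{*,*}(\MZ/2)(F)=\kmil(F)[\tau]$. The first isomorphism now follows from Lemma~\ref{lem:cyclic}.

Let $\mathsf{Z}$ be the cofiber of $\theta$, smashed with $\unit/2\wedge\unit/\eta$. It suffices to show that $\pi_{*,*}\mathsf{Z}(k)=0$. These groups vanish in negative lines, and $2$ and $\eta$ act nilpotently on them.

Suppose the lowest nonzero line is $\pi_j\mathsf{Z}(k)$. Since $\MZ/2$ is cellular, the K\"unneth spectral sequence \cite{di} gives
\[
\pi_j(\MZ/2\wedge\mathsf{Z})(k)=\kmil(k)\otimes_{\KMW(k)}\pi_j\mathsf{Z}(k)=\pi_j\mathsf{Z}(k)/(2,\eta).
\]
This is nonzero by nilpotence, which contradicts the first isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Every real closed field contains $k$. Both conditions in the theorem are compatible with filtered colimits, so we may assume that $F$ is finitely generated over $k$.

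For $n=1$, every class lifts by \cite{rso2}. Moreover $\tau\,\mathsf{Sq}^1\bar x=\rho\bar x$, and $\mathsf{Sq}^1\bar x=0$ because $x$ is integral. So the condition always holds.

Let $n\geq2$. By Theorem~\ref{thm:surjective} and Lemma~\ref{lem:reduction}, the class $x$ lifts to the sphere if and only if its image $\hat x\in\pi_n\cMZ(F)$ lifts to $\pi_n\cunit(F)$, for $\ell=2$. By Lemma~\ref{lem:cyclic} we can write
\[
\bar x=\sum_{\alpha\in S}\rho^{e_\alpha}\tau^ng_\alpha,\qquad e_\alpha<a_\alpha,
\]
for a finite set $S$. The condition $\rho^{r(n)}\bar x=0$ says that $a_\alpha\leq e_\alpha+r(n)$ for every $\alpha\in S$.

Suppose $\hat x$ lifts. By Proposition~\ref{prop:wedge} we may view the lift as a class in $\pi_{*,*}\widehat\W(k)$. Its projection to the summand indexed by $\alpha\in S$ is a lift of $\rho^{e_\alpha}\tau^n$. Proposition~\ref{prop:stunted} gives $a_\alpha\leq e_\alpha+r(n)$.

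Conversely, suppose these inequalities hold. Propositions~\ref{prop:stunted} and~\ref{prop:wedge} give a class $\xi\in\pi_n\cunit(F)$ with mod-$2$ Hurewicz image $\bar x$. The Hurewicz image of $\xi$ in $\pi_n\cMZ(F)$ then differs from $\hat x$ by a multiple of $2$.

Every multiple of $2$ is a transfer from $F(\sqrt{-1})$. Over that field the completed Hurewicz map is onto, by \eqref{eq:tau}. Hence $\hat x$ lifts.
\end{proof}

\appendix
\section{Stunted projective spectra}

For integers $m\leq m'$, let $P_m^{m'}$ be the Thom spectrum of $mL$ over $\RR\mathrm{P}^{m'-m}$, where $L$ is the tautological line bundle. For $m=d$ the following lemma is Adams' theorem on coreducibility \cite{adams}. We need to allow cells below dimension $d$, and his method still applies.

\begin{lemma}\label{lem:adams}
Let $d\neq0$, $m\leq d$, and $r=r(|d|)$. Every map $g\colon P_m^{d+r}\to(S^d)^\wedge_2$ is zero on $H^d(-;\ZZ/2)$.
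\end{lemma}

\begin{proof}
Suppose $g$ is nonzero on $H^d(-;\ZZ/2)$, and let $v$ be the $2$-adic valuation of $d$.

If $v\leq3$, then $r=2^v$ and $\binom{d}{r}$ is odd. So $\mathsf{Sq}^r$ is nonzero on $H^d(P_m^{d+r};\ZZ/2)$, which is impossible for a class pulled back from a sphere.

Let $v\geq4$. We use $2$-complete connective real $K$-theory $\ko$, with its stable Adams operation $\psi^3$. The bundle $dL$ has a Thom class $u$, and by \cite{adams}
\[
\ko^d(P_d^{d+r})=\ko^0(\RR\mathrm{P}^r)\,u=\ZZ_2[L]/\bigl(L^2-1,\ 2^{\phi(r)}(L-1)\bigr)\,u .
\]
Here $\psi^3u=\vartheta u$ for the cannibalistic class $\vartheta$. This class comes from the element of $RO(C_2)\otimes\ZZ_2$ whose character is $1$ at the identity and $3^{-d/2}$ at the generator.

Since $\ko$ is connective, cells of dimension at most $d-2$ do not affect $\ko^d$. The connecting map $P_d^{d+r}\to S^d$ for the cell of dimension $d-1$ is the transfer, which represents $(1+L)u$ up to sign. For $m<d$ it follows that
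\[
\ko^d(P_m^{d+r})=\ko^d(P_d^{d+r})/(1+L)u\cong\ZZ/2^{\phi(r)+1}.
\]
In this quotient $L=-1$, so $\psi^3$ acts as multiplication by $3^{-d/2}$.

We may assume $m<d$, by precomposing $g$ with the projection from $P_{m-1}^{d+r}$. The class $g^*(1)$ is fixed by $\psi^3$. It generates the cyclic group above, since its image in $H^d(P_m^{d+r};\ZZ/2)$ is nonzero. Hence $2^{\phi(r)+1}$ divides $3^{|d|/2}-1$.

The $2$-adic valuation of $3^{|d|/2}-1$ is $v+1$. Thus $2^{\phi(r)}$ divides $d$. By \eqref{eq:radon} this means $r+1\leq r(|d|)$, a contradiction.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{adams} J.~F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962).

\bibitem{am} M. Andrews and H. Miller, \emph{Inverting the Hopf map}, J. Topol. 10 (2017).

\bibitem{bbx} T. Bachmann, R. Burklund and Z. Xu, \emph{Motivic stable stems and Galois approximations of cellular motivic categories}, arXiv:2503.12060.

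\bibitem{beo} T. Bachmann, E. Elmanto and P.~A. {\O}stv{\ae}r, \emph{Stable motivic invariants are eventually \'etale local}, arXiv:2003.04006.

\bibitem{bh-eta} T. Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{bh-char} T. Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem{bs} M. Behrens and J. Shah, \emph{$C_2$-equivariant stable homotopy from real motivic stable homotopy}, Ann. K-Theory 5 (2020).

\bibitem{di} D. Dugger and D.~C. Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. 5 (2005).

\bibitem{gl} T. Geisser and M. Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem{hs} B. Harris and G. Segal, \emph{$K_i$ groups of rings of algebraic integers}, Ann. of Math. 101 (1975).

\bibitem{ho} J. Heller and K. Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016).

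\bibitem{hoyois} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

\bibitem{hko} P. Hu, I. Kriz and K. Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory 7 (2011).

\bibitem{kahn} B. Kahn, \emph{On the Lichtenbaum--Quillen conjecture}, in: Algebraic $K$-theory and algebraic topology, Kluwer, 1993.

\bibitem{levine} M. Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. 7 (2014).

\bibitem{morel} F. Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{morel-witt} F. Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. 79 (2004).

\bibitem{ovv} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).

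\bibitem{oro} K. Ormsby, O. R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{Vanishing in stable motivic homotopy sheaves}, Forum Math. Sigma 6 (2018).

\bibitem{rso1} O. R\"ondigs, M. Spitzweck and P.~A. {\O}stv{\ae}r, \emph{The first stable homotopy groups of motivic spheres}, Ann. of Math. 189 (2019).

\bibitem{rso2} O. R\"ondigs, M. Spitzweck and P.~A. {\O}stv{\ae}r, \emph{The second stable homotopy groups of motivic spheres}, arXiv:2103.17116.

\bibitem{soule} C. Soul\'e, \emph{On higher $p$-adic regulators}, in: Algebraic $K$-theory, Evanston 1980, Lecture Notes in Math. 854, Springer, 1981.

\bibitem{voevodsky} V. Voevodsky, \emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}
\end{small}

\end{document}
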